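\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ro}{\mathrm o}
\newcommand{\ri}{\mathrm i}

\title{Convergence of multiscale expansions for elliptic systems\\ in domains with small defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a boundary value problem for a strongly elliptic system of any order in a domain with small holes, inclusions, or changes of boundary condition. The defects may be rough, may lie inside the domain or on its boundary, and may cluster on any finite number of nested scales, with ratios $\eps_1,\dots,\eps_N$. The coefficients, the data and the boundary are assumed to be real analytic near the points where the defects collapse. We prove that the solution is a quotient of two convergent power series in the variables $\eps_e$ and $\eps_e\log\eps_e$. If the dimension exceeds the order and the limit problems are uniquely solvable, it is a single convergent series. In particular, the classical matched and compound asymptotic expansions of these problems converge. We also show that all eigenvalue branches, simple or multiple, are convergent series. Finally, finitely many convergent formulas describe all the ways in which a given number of holes can shrink, cluster and approach the boundary without touching. The proof uses no fundamental solution. It rests on integrating the Hadamard variation of a Green operator over the scales.
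\end{abstract}

\section{Introduction}

When a defect of small size $\eps$ is made in a domain, the solution of an elliptic boundary value problem has an asymptotic expansion in $\eps$ and $\log\eps$. Such expansions are used in topological optimization, in the detection of small inhomogeneities, and in the theory of composites. They can be constructed for very general systems by the methods of Il'in \cite{Il} and of Maz'ya, Nazarov, and Plamenevskij \cite{MNP}. These methods estimate the remainder after a fixed number of terms as $\eps\to0$. They do not say whether the series converges.

Lanza de Cristoforis \cite{La02} discovered that in some problems it does. His functional analytic approach has since been carried out for the Laplace, Lam\'e, Stokes and Helmholtz equations (see the book \cite{DLM} and the survey in \cite[\S1.2]{CDDM24}). Bonnaillie-No\"el, Dalla Riva, Dambrine, and Musolino \cite{BDDM} treated the Dirichlet Laplacian with a hole of size $\eps_1\eps_2$ at distance $\eps_1$ from a flat part of the boundary, and proposed to extend the analysis to other operators and boundary conditions. Two moderately close holes are studied in \cite{DM17}. More recently, Costabel, Dalla Riva, Dauge, and Musolino \cite{CDDM24} obtained convergent expansions for the Dirichlet Laplacian near the vertex of an exact cone. These results rely on a fundamental solution, a reflection, or a separation of variables, and each operator and each geometry has needed its own analysis.

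In this paper we show that, for defects collapsing at interior points or at points of an analytic boundary, convergence is a general property of linear elliptic problems with analytic coefficients.

We first describe the setting. A domain with small defects consists of finitely many \emph{pieces}, each of fixed size in its own scale, joined by long \emph{necks} across which the scale changes. We fix $n\ge2$ and $m\ge1$. Functions take values in a space $\C^k$, all forms are bilinear, and `analytic' means having a holomorphic extension to a complex neighborhood. The parameters are
\[
t=(\eps_1,\dots,\eps_N,\tau)\in\R^N\times\C^d ,
\]
close to $0$. Here $\eps_e$ is the ratio of the scales at the two ends of the neck $e$. The vector $\tau$ collects any other parameters, such as positions or a spectral parameter.

\paragraph{The necks.} Each neck has a model space $\X$, which is either $\R^n$ or $\R^n_+=\{x_n>0\}$. We set
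\[
B_r=\{x\in\X:|x|<r\},\qquad A_{r,s}=\{x\in\X:r<|x|<s\}.
\]
If $U$ is one of these sets, $V(U)$ is the space of $u\in H^m(U)$ that satisfy the essential boundary conditions
\begin{equation}\label{ess}
\partial_n^iu_l=0\quad\text{on }\{x_n=0\},\qquad 0\le i<\nu_l,\quad l=1,\dots,k .
\end{equation}
The integers $\nu_l\in[0,m]$ are given, and \eqref{ess} is omitted if $\X=\R^n$. Thus Dirichlet, Neumann and intermediate conditions are allowed. A function \emph{vanishes on} a sphere bounding $U$ if its extension by zero across that sphere is of class $H^m$. We write $V_0(U)$ for the elements of $V(U)$ that vanish on the bounding spheres. The equation in the neck $e$ is given by
\begin{equation}\label{form}
a_e(t;u,v)=\sum_{|\alpha|,|\beta|\le m}\int A_e^{\alpha\beta}(t,x)\,\partial^\beta u\cdot\partial^\alpha v\,dx,\qquad
f_e(t;v)=\sum_{|\alpha|\le m}\int f_e^\alpha(t,x)\cdot\partial^\alpha v\,dx .
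\end{equation}
No symmetry is required. We assume the following.
\begin{itemize}
\item[$(H_1)$] The coefficients in \eqref{form} are analytic near $\{0\}\times\overline{B_4}$, and $a_e(0)$ is coercive on $V_0(B_4)$, that is, $\operatorname{Re}a_e(0;u,\bar u)\ge\kappa\|u\|^2_{H^m}$ for some $\kappa>0$.
\end{itemize}
Coercivity follows from a G\aa rding inequality once the coordinate ball is taken small enough. We denote by $a_e^\eps$ and $f_e^\eps$ the forms with coefficients $\eps^{2m-|\alpha|-|\beta|}A_e^{\alpha\beta}(t,\eps X)$ and $\eps^{2m-|\alpha|}f_e^\alpha(t,\eps X)$. They are analytic in $(t,\eps)$ near $0$, and for $\eps>0$
\begin{equation}\label{scal}
a_e(t;u,v)=\eps^{n-2m}a_e^\eps\big(t;u(\eps\,\cdot),v(\eps\,\cdot)\big),\qquad f_e(t;v)=\eps^{n-2m}f_e^\eps\big(t;v(\eps\,\cdot)\big).
\end{equation}

\paragraph{The pieces.} The pieces $M_1,\dots,M_J$ are relatively compact open subsets of smooth $n$-dimensional manifolds. They need not be regular. Each $M_j$ carries a closed subspace $\cH_j$ of $H^m(M_j)$, a bounded bilinear form and a bounded linear form. We write $M$ for the disjoint union of the pieces, and $\cH$, $b(t)$, $g(t)$ for the direct sums of the spaces and of the forms.

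For each neck, $M$ contains two copies of $A_{1,4}$, and all these copies are disjoint. The \emph{outer collar}, with coordinate $x$, is attached to the rest of $M$ along $|x|=4$, and its sphere $|x|=1$ is called a \emph{cut}. The \emph{inner collar}, with coordinate $X$, is attached along $|X|=1$, and its cut is $|X|=4$. Let $\cH_0$ be the space of elements of $\cH$ that vanish on all cuts. We assume the following.
\begin{itemize}
\item[$(H_2)$] The forms $b(t)$ and $g(t)$ are analytic in $t$. On each collar, elements of $\cH$ restrict to elements of $V(A_{1,4})$. Every $v\in V(A_{1,4})$ that vanishes on the attaching sphere belongs to $\cH$ when extended by zero. For such $v$, the values $b(t;u,v)$ and $g(t;v)$ are given by $a_e,f_e$ on the outer collar and by $a_e^{\eps_e},f_e^{\eps_e}$ on the inner collar.
\item[$(H_3)$] The form $b(0)$ defines a Fredholm operator of index zero from $\cH_0$ to $\cH_0^*$.
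\end{itemize}
Condition $(H_3)$ holds if $b(0)$ satisfies a G\aa rding inequality on $\cH_0$ and $\cH_0$ embeds compactly in $L^2$.

For small positive $\eps_1,\dots,\eps_N$ we look for $u\in\cH$ and $u_e\in V(A_{\eps_e,4})$, $e=1,\dots,N$, such that
\begin{equation}\tag{$P_t$}\label{P}
\begin{cases}
b(t;u,v)=g(t;v)&\forall v\in\cH_0,\\
a_e(t;u_e,v)=f_e(t;v)&\forall v\in V_0(A_{\eps_e,4}),\\
u_e(x)=u(x)&\text{on the outer collar of }e,\\
u_e(\eps_eX)=u(X)&\text{on the inner collar of }e.
\end{cases}
\end{equation}
By a partition of unity and \eqref{scal}, this is the weak form of the problem on the glued domain. We shall see that $u$ determines the $u_e$, and we denote the solution by $u_t$. Its restrictions to the pieces are the macroscopic and microscopic views of the solution. Here are the main examples.

\begin{enumerate}
\item \emph{One defect.} Let a system on $\Omega$ satisfy a G\aa rding inequality. Suppose that its coefficients, its data and $\partial\Omega$ are analytic near $q\in\overline\Omega$. Take a small analytic chart centered at $q$ in which $\Omega$ becomes $\X$. The pieces are $\Omega\setminus\overline{B_1}$ and a copy of $B_4$ in which the region $|X|<1/2$ is modified. The modification may be an arbitrary compact hole with Dirichlet conditions, a Lipschitz hole with natural conditions, an inclusion with measurable coefficients, or a change of the boundary or of the boundary condition. It only has to satisfy $(H_3)$. Nonzero essential data, analytic near $q$, are reduced to this case by subtracting an extension.
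\item \emph{Several scales.} A further neck can be attached to a piece at any point where its coefficients, data and boundary are analytic. The problem of \cite{BDDM} has three pieces, of scales $1$, $\eps_1$ and $\eps_1\eps_2$, and two necks. General clusters of holes are treated in Section \ref{s:conf}.
\item \emph{Junctions.} A piece may carry several inner collars. This describes two domains that communicate through a small aperture, or a connected sum of manifolds.
\end{enumerate}
The question raised in \cite{BDDM} takes the following form.
\begin{equation}\label{Q}
\text{Is $t\mapsto u_t$ given by convergent series near $t=0$, and in which variables?}
\end{equation}

\subsection{Explicit computation on a toy problem}

Remove from a hemisphere of $\mathbb S^n$ the cap of radius $\eps$ around its pole. The harmonic function that equals $1$ on the boundary of the cap and $0$ on the equator is
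\[
u_\eps(\theta)=\frac{I(\theta)}{I(\eps)},\qquad I(\theta)=\int_\theta^{\pi/2}(\sin r)^{1-n}\,dr ,
\]
where $\theta$ is the distance from the pole. We have $(\sin r)^{1-n}=\sum_{j\ge0}c_jr^{j+1-n}$, with $c_j>0$ for even $j$ and $c_j=0$ for odd $j$. Hence
\[
I(\eps)=\text{const}-c_{n-2}\log\eps-\sum_{j\ne n-2}\frac{c_j}{j+2-n}\,\eps^{j+2-n}.
\]
If $n$ is odd, $u_\eps$ is analytic in $\eps$. If $n\ge4$ is even, it is analytic in $(\eps,\eps\log\eps)$ and contains all powers of the logarithm. If $n=2$, it is a quotient of two such functions, and $1/\log\eps$ appears. If $\sin r$ is replaced by a smooth profile with a divergent Taylor series, the expansion diverges. So analyticity of the coefficients cannot be dropped.

Everything here comes from one integral, over the scales $r$, of a convergent Laurent series. We shall see that the same is true in general.

\subsection{Methodology: integration over the scales}

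Let $\cG_r$ be the Green operator of a neck equation on the ball $B_{4r}$. Its kernel is singular on the diagonal and is not known explicitly. However, the singularity does not depend on $r$. Hence $r\partial_r\cG_r$ has a regular kernel, which solves the homogeneous equation in one variable and the transposed equation in the other. After rescaling, this kernel is analytic in $r$ and in both space variables, up to and including $r=0$. Integrating its Taylor series from the scale $\eps$ to a fixed scale gives the dependence of the Green operator on $\eps$, with a single logarithm. We then use this operator to eliminate the necks, and we obtain a holomorphic Fredholm equation on the fixed space $\cH$.

Several ingredients have a history. Varying the domain of a Green function goes back to Hadamard, and decompositions of Green functions over scales are common in renormalization theory (see, {\it e.g.}, \cite{BGM}). At interior points, our Proposition \ref{p:scale} is close to John's description of fundamental solutions with analytic coefficients \cite{Jo}. At the boundary it is related to the analytic calculus of Boutet de Monvel \cite{BdM}. We use neither result. The reduction to an operator equation through cutoff functions is in the spirit of \cite{CDDM24}, and the pieces are treated as black boxes, as in \cite{SZ}.

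\subsection{Main results}

\subsubsection{The general case}

For $\eps_1,\dots,\eps_N>0$ we set
\[
z(t)=(t,\ \eps_1\log\eps_1,\dots,\eps_N\log\eps_N),
\]
which tends to $0$ with $t$. Our answer to \eqref{Q} is the following.

\begin{thm}\label{t:main}
Assume $(H_1)$--$(H_3)$. There are holomorphic maps $D$ and $\fU$, defined near $0\in\C^{2N+d}$ and with values in $\C$ and $\cH$, with the following property. For all small $t$ with $\eps_1,\dots,\eps_N>0$, problem \eqref{P} has a unique solution if and only if $D(z(t))\ne0$, and then
\begin{equation}\label{rep}
u_t=\frac{\fU(z(t))}{D(z(t))}.
\end{equation}
The maps $D$ and $\fU$ can be taken independent of the variable $\eps_e\log\eps_e$ in each of two cases:
\begin{itemize}
\item[(a)] the model space of the neck $e$ is $\R^n$, and $n$ is odd;
\item[(b)] $n>2m$, and $a_e$ has only terms of top order, with coefficients independent of $x$.
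\end{itemize}
\end{thm}

The energy has a representation of the same kind (Proposition \ref{p:energy}). Quotients of logarithms, such as $\log\eps_1/\log(\eps_1\eps_2)$ in \cite{BDDM}, are of the form \eqref{rep}, because $\log\eps_e=(\eps_e\log\eps_e)/\eps_e$.

\subsubsection{The case $n>2m$}

Each piece has a \emph{limit problem}. We set $t=0$ and fill each outer collar of the piece with the ball $B_4$ and the form $a_e(0)$. We extend each inner collar to $\X\setminus\overline{B_1}$ with the constant coefficient form $a_e^0(0)$. On these unbounded ends we require finite energy, namely $|X|^{|\alpha|-m}\partial^\alpha u\in L^2$ for $|\alpha|\le m$.

\begin{thm}\label{t:series}
Assume $(H_1)$--$(H_3)$ and $n>2m$. Suppose that the outer collar of each neck lies in a piece of smaller index than its inner collar. Suppose also that the homogeneous limit problems have only the zero solution. Then one can take $D=1$. Thus $u_t$ is a power series in $t,\eps_1\log\eps_1,\dots,\eps_N\log\eps_N$ that converges in $\cH$.
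\end{thm}

For the Laplacian near a flat boundary with $n\ge3$, case (b) applies to both necks, and we recover the power series in $(\eps_1,\eps_2)$ of \cite{BDDM}.

\subsubsection{One small parameter}

In the next two statements $\eps_1=\dots=\eps_N=\eps$.

\begin{thm}\label{t:one}
Assume $(H_1)$--$(H_3)$ with $d=0$, and suppose that \eqref{P} is uniquely solvable for small $\eps>0$. There are an integer $j_0\ge0$, a constant $C$, and rational functions $R_j$ with values in $\cH$ such that, for all small $\eps>0$,
\begin{equation}\label{one}
u_\eps=\sum_{j\ge-j_0}\eps^jR_j(\log\eps),\qquad \|R_j(\log\eps)\|_{\cH}\le\big(C|\log\eps|^{j_0+1}\big)^{j+j_0+1}.
\end{equation}
\end{thm}

An asymptotic expansion in powers of $\eps$ with coefficients rational in $\log\eps$ is unique. Hence the outer and inner expansions of this form constructed in \cite{Il,MNP} coincide with \eqref{one} under our assumptions, and they converge geometrically. This applies, for instance, to the mean exit time from an analytic domain through a small absorbing window, whose asymptotics are studied in \cite{CLNSV}.

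Now let $\tau=\lambda-\lambda_0$ be a spectral parameter. We call $\lambda$ an eigenvalue if the homogeneous problem \eqref{P} has a nonzero solution.

\begin{thm}\label{t:eig}
Assume $(H_1)$--$(H_3)$, and suppose that the eigenvalues are isolated for each small $\eps>0$. There are a disk centered at $\lambda_0$, integers $q\ge1$ and $\mu\ge0$, and a finite, possibly empty, family of functions $\Lambda_i$ holomorphic near $0\in\C^2$, such that for small $\eps>0$ the eigenvalues in the disk are exactly the numbers
\[
\lambda_i(\eps)=\Lambda_i\Big(|\log\eps|^{-1/q},\ \big(\eps|\log\eps|^{\mu}\big)^{1/q}\Big).
\]
For small $\eps$, any two of these branches either coincide or never meet, and each real branch is constant or strictly monotone.
\end{thm}

There is no assumption of simplicity or self-adjointness. For simple Neumann eigenvalues of the Laplacian, analyticity results go back to \cite{La12}. The first terms of the splitting of multiple Dirichlet eigenvalues are studied in \cite{ALM}.

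\subsubsection{Arbitrary configurations of holes}

Let $\Omega\subset\R^n$ be a bounded domain with analytic boundary. Let $a$ and $f$ be as in \eqref{form}, with coefficients analytic on $\overline\Omega$ and independent of $t$. Suppose that $a$ is coercive on the subspace $V(\Omega)$ of $H^m(\Omega)$ defined by conditions of the type \eqref{ess}. Fix arbitrary compact subsets $K_1,\dots,K_S$ of the closed unit ball. Let $\cC$ be the set of all $(p,r)=(p_j,r_j)_{j\le S}$, with $r_j>0$, such that the closed balls of centers $p_j$ and radii $2r_j$ are disjoint and contained in $\Omega$.

For $(p,r)\in\cC$, consider the closure in $V(\Omega)$ of the functions that vanish near the holes $p_j+r_jK_j$. Let $u_{p,r}$ be the solution of $a(u,v)=f(v)$ in this space, and let $E(p,r)=a(u_{p,r},u_{p,r})$ be its energy.

\begin{thm}\label{t:conf}
There are finitely many analytic maps $\pi$, each defined on a closed box of real parameters $t=(\eps_1,\dots,\eps_N,\tau)$ centered at $0$, with the following properties. The numbers $N$ and $d$ depend on $\pi$.
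\begin{itemize}
\item[(i)] Every point of $\cC$ equals $\pi(t)$ for one of these maps and some $t$ with all $\eps_e>0$.
\item[(ii)] For $(p,r)=\pi(t)$ the perforated problem is of the form \eqref{P}. On the whole part of the box where all $\eps_e>0$, the solution and the energy are quotients of convergent power series in $z(t)$. If $n>2m$, they are convergent power series in $z(t)$.
\end{itemize}
In particular, $E$ is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$.
\end{thm}

O-minimality \cite{DMM} yields uniform finiteness statements. For example, if the data are real, the number of connected components of the critical set of $p\mapsto E(p,r)$ is bounded independently of the radii $r$.

\subsection{Structure of the paper}

Section \ref{s:prel} collects preliminaries on Green operators. In Section \ref{s:scale} we compute their dependence on the scale. Section \ref{s:rep} contains the proofs of Theorems \ref{t:main} and \ref{t:series}. Theorems \ref{t:one} and \ref{t:eig} are proved in Section \ref{s:one}, and Theorem \ref{t:conf} in Section \ref{s:conf}. Section \ref{s:concl} discusses the limits of the results. The Appendix proves the uniform analytic regularity statement that we need.

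\section{Preliminaries on Green operators}\label{s:prel}

In this section and the next we fix one neck and drop the index $e$. The variable $\eps$ is independent of $t$, and $t$ may be complex.

\subsection{Coercivity and rescaling}

By $(H_1)$ and \eqref{scal},
\begin{equation}\label{coer}
\operatorname{Re}a^\eps(0;U,\bar U)\ge\kappa\|\nabla^mU\|_{L^2}^2\qquad\forall U\in V_0(B_{4/\eps}),\quad 0<\eps\le1 .
\end{equation}
Letting $\eps\to0$, we get the same inequality for $a^0(0)$ on every $V_0(B_R)$. By the Poincar\'e inequality and continuity, for each fixed $R$ the form $a^\eps(t)$ is coercive on $V_0(B_R)$ for all complex $(t,\eps)$ near $0$.

Let a form $a$ be coercive on $V_0(B_R)$, and let $U\subset B_R$ be open. For $F\in H^m(U)^*$, the \emph{Green operator} gives the unique $\cG F\in V_0(B_R)$ such that
\[
a(\cG F,\varphi)=F(\varphi_{|U})\qquad\forall\varphi\in V_0(B_R).
\]
If $a$ depends holomorphically on parameters, so does $\cG$. The form $a^T(u,v)=a(v,u)$ is also coercive, and its Green operator satisfies $F'(\cG F)=F(\cG^TF')$. We say that $u\in V(U)$ \emph{solves $a$ in $U$} if $a(u,\varphi)=0$ for all $\varphi\in V_0(U)$.

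\subsection{Analytic solutions and analytic kernels}

The next lemma is a uniform version of the theorem of Morrey and Nirenberg \cite{MN}. It is proved in the Appendix. We set $P_c=\{x\in\C^n:\max_i|x_i|<c\}$.

\begin{lem}\label{l:an}
Let $a(\zeta)$ and $f(\zeta)$ be as in \eqref{form}, with coefficients analytic in $(\zeta,x)$ near $\{0\}\times\overline{B_\rho}$. Suppose that $a(0)$ is coercive on $V_0(B_\rho)$. There are $c,C>0$ such that, for complex $|\zeta|<c$, every $u\in V(B_\rho)$ satisfying
\[
a(\zeta;u,\varphi)=f(\zeta;\varphi)\qquad\forall\varphi\in V_0(B_\rho)
\]
extends holomorphically from $B_c$ to $P_c$. The extension is bounded by $C(\|u\|_{H^m}+1)$, and by $C\|u\|_{H^m}$ if $f=0$. If $u$ depends holomorphically on $\zeta$ and on further parameters, so does its extension.
\end{lem}

We say that an operator $K$ has the matrix kernel $\gamma(x,y)$ on $B_c$ if $(KF)(x)=F(\gamma(x,\cdot))$ for all $x\in B_c$ and $F\in H^m(B_c)^*$. Here $F$ is applied to each row.

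\begin{lem}\label{l:ker}
Let $a(\zeta)$ be as in Lemma \ref{l:an}. Consider two holomorphic families of coercive forms of type \eqref{form}, with bounded coefficients, on two balls containing $B_\rho$. Suppose that their coefficients agree with those of $a(\zeta)$ on $B_\rho$, and let $\cG(\zeta)$ and $\cG'(\zeta)$ be their Green operators. Then, for some $c>0$, the operator $\cG(\zeta)-\cG'(\zeta)$ has a kernel on $B_c$ that is holomorphic in $(\zeta,x,y)$ for $|\zeta|<c$ and $x,y\in P_c$.
\end{lem}

\begin{proof}
Let $K=\cG-\cG'$, regarded as an operator from $H^m(B_\rho)^*$ to $V(B_\rho)$. Each $KF$ solves $a(\zeta)$ in $B_\rho$. By Lemma \ref{l:an}, for $x\in P_c$ the map $F\mapsto(KF)(x)$ is bounded and depends holomorphically on $(\zeta,x)$. By reflexivity it is represented by a matrix $\gamma(\zeta,x,\cdot)$ with rows in $H^m(B_\rho)$.

We have $KF=0$ if $F$ annihilates $V(B_\rho)$, so the rows belong to $V(B_\rho)$. If $F=a(\zeta;\varphi,\cdot)$ with $\varphi\in V_0(B_\rho)$, then $\cG F=\cG'F=\varphi$, and again $KF=0$. Hence the rows solve $a^T(\zeta)$ in $B_\rho$. It remains to apply Lemma \ref{l:an} in the variable $y$.
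\end{proof}

These kernels satisfy \eqref{ess} in the variable $x$. For an analytic function, \eqref{ess} says that certain Taylor coefficients vanish. The condition is therefore preserved when we select or rescale terms of a Taylor series. We use this fact below without further mention.

\section{Behavior of the Green operator at a small scale}\label{s:scale}

For $0<r\le1$, let $\cG_r$ be the Green operator of $a(t)$ on $V_0(B_{4r})$, and put $\cG=\cG_1$.

\subsection{Variation with respect to the radius}

\begin{lem}\label{l:had}
There are $c,r_1>0$ and a bounded holomorphic function $\Theta(t,r,X,Y)$, defined for small $t$, $|r|<2r_1$ and $X,Y\in P_{2c}$, such that for $0<r\le r_1$ the operator $r\partial_r\cG_r$ has on $B_{cr}$ the kernel
\[
r^{2m-n}\,\Theta(t,r,x/r,y/r).
\]
If $\X=\R^n$, then $\Theta(t,-r,-X,-Y)=\Theta(t,r,X,Y)$. If $a$ has only terms of top order, with coefficients independent of $x$, then $\Theta$ does not depend on $r$.
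\end{lem}

\begin{proof}
Let $\eta$ be a smooth radial function that equals $0$ for $|X|\le3$ and $1$ near $|X|=4$. For real $s$ near $1$, the map $X\mapsto X+(s-1)\eta(X)X$ is a diffeomorphism from $B_4$ onto $B_{4s}$. It preserves \eqref{ess} and is the identity on $B_3$.

Pull back $a^r(t)$ by this map. We obtain a form on $V_0(B_4)$ that is holomorphic in $(t,r,s)$ and coercive near $(0,0,1)$. Its coefficients on $B_3$ are those of $a^r(t)$. Let $G^{r,s}$ be its Green operator. By Lemma \ref{l:ker}, $G^{r,s}-G^{r,1}$ has a kernel $\Theta_0(t,r,s,X,Y)$ that is holomorphic near $(0,0,1,0,0)$.

For real $r>0$ and real $s$, formula \eqref{scal} shows that $\cG_{sr}-\cG_r$ has the kernel $r^{2m-n}\Theta_0(t,r,s,x/r,y/r)$ on $B_{cr}$. We take $\Theta=\partial_s\Theta_0|_{s=1}$.

If $\X=\R^n$, the map $X\mapsto-X$ transforms $a^r$ into $a^{-r}$ and commutes with our diffeomorphisms. This gives the symmetry. In the last case of the statement, $a^r$ does not depend on $r$.
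\end{proof}

\subsection{Integration over the scales}

For $F\in H^m(B_4)^*$ and $0<\eps<1$ we define
\[
F^\eps(v)=\eps^{n-2m}F\big(v(\eps\,\cdot)\big).
\]
By \eqref{scal}, the function $U=(\cG F^\eps)(\eps\,\cdot)$ is the solution in $V_0(B_{4/\eps})$ of $a^\eps(t;U,\cdot)=F$.

\begin{prop}\label{p:scale}
There are an operator $K(t,\eps):H^m(B_4)^*\to V(B_4)$ and kernels $\Gamma(t,x,y)$ and $Z(t,x,y)$, all holomorphic near the origin, such that for small $\eps>0$ and $X\in B_4$
\begin{equation}\label{key}
(\cG F^\eps)(\eps X)=K(t,\eps)F(X)+\eps^{n-2m}F\Big(\Gamma(t,\eps X,\eps\,\cdot)-Z(t,\eps X,\eps\,\cdot)\log\eps\Big).
\end{equation}
In cases (a) and (b) of Theorem \ref{t:main} we have $Z=0$.
\end{prop}

\begin{proof}
Write $\Theta=\sum\theta_{j\alpha\beta}(t)\,r^jX^\alpha Y^\beta$. The Cauchy estimates give
\begin{equation}\label{cauchy}
|\theta_{j\alpha\beta}(t)|\le C(2r_1)^{-j}(2c)^{-|\alpha|-|\beta|}.
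\end{equation}
To each index we associate the integer
\[
\omega=2m-n+j-|\alpha|-|\beta|,
\]
so that the kernel in Lemma \ref{l:had} is $\sum\theta_{j\alpha\beta}\,x^\alpha y^\beta r^\omega$. Let $0<\rho<r_1$ and $x,y\in B_{c\rho}$. This series converges uniformly for $r\in[\rho,r_1]$. Integrating against $dr/r$, we find that $\cG_{r_1}-\cG_\rho$ has on $B_{c\rho}$ the kernel
\begin{equation}\label{int}
\sum_{\omega\ne0}\frac{\theta_{j\alpha\beta}}{\omega}\,r_1^\omega x^\alpha y^\beta
+Z(t,x,y)\log\frac{r_1}{\rho}
-\rho^{2m-n}\,\widetilde\Theta(t,\rho,x/\rho,y/\rho),
\end{equation}
where
\[
Z(t,x,y)=\sum_{\omega=0}\theta_{j\alpha\beta}\,x^\alpha y^\beta,\qquad
\widetilde\Theta(t,\rho,X,Y)=\sum_{\omega\ne0}\frac{\theta_{j\alpha\beta}}{\omega}\,\rho^jX^\alpha Y^\beta .
\]
Every nonzero $\omega$ satisfies $|\omega|\ge1$. By \eqref{cauchy}, the first sum in \eqref{int} and the series $Z$ converge for $x,y\in P_{cr_1}$. The series $\widetilde\Theta$ converges for $|\rho|<2r_1$ and $X,Y\in P_{2c}$. By Lemma \ref{l:ker}, $\cG-\cG_{r_1}$ also has a holomorphic kernel near the origin.

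Now take $\rho=L\eps$ with $L=4/c$, so that $B_{c\rho}=B_{4\eps}$, and write
\[
\cG=(\cG-\cG_{r_1})+(\cG_{r_1}-\cG_{L\eps})+\cG_{L\eps}.
\]
After rescaling, the last term becomes the Green operator of $a^\eps(t)$ on the fixed space $V_0(B_{4L})$. This operator is holomorphic in $(t,\eps)$ near $0$. The term with $\widetilde\Theta$ becomes the operator with kernel $-L^{2m-n}\widetilde\Theta(t,L\eps,X/L,Y/L)$, which is holomorphic too. We let $K$ be the sum of these two operators. The remaining terms have the form displayed in \eqref{key}.

In case (a), the symmetry of $\Theta$ forces $j+|\alpha|+|\beta|$ to be even, so $\omega$ is odd. In case (b), only $j=0$ occurs, so $\omega<0$. In both cases $Z=0$.
\end{proof}

\section{Representation of the solution}\label{s:rep}

\subsection{Defining the operator $\fL$}

We work on one neck at a time and again drop the index. Let $\chi_\ro$ be a smooth radial function that equals $1$ for $|x|\le2$ and $0$ for $|x|\ge3$. We set
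\[
\chi_\ri=1-\chi_\ro,\qquad \chi_\eps(x)=\chi_\ro(x)\chi_\ri(x/\eps).
\]
On the outer collar we use $\chi_\ro$, and on the inner collar $\chi_\ri$. Each equals $1$ near the cut and $0$ near the attaching sphere.

Let $u^{\mathrm p}=\cG f$. It solves the inhomogeneous equation in $B_4$. By Lemma \ref{l:an}, the function $u^{\mathrm p}(\eps\,\cdot)\in V(B_4)$ is holomorphic in $(t,\eps)$. Given $u\in\cH$, we set $w_\ro=u-u^{\mathrm p}$ on the outer collar and $w_\ri=u-u^{\mathrm p}(\eps\,\cdot)$ on the inner collar. For $\varphi\in H^m(A_{1,4})$ we define
\begin{equation}\label{F}
\begin{aligned}
F_\ro(\varphi)&=a(t;\chi_\ro w_\ro,\varphi)-a(t;w_\ro,\chi_\ro\varphi),\\
F_\ri(\varphi)&=a^\eps(t;\chi_\ri w_\ri,\varphi)-a^\eps(t;w_\ri,\chi_\ri\varphi).
\end{aligned}
\end{equation}
The integrands vanish outside $\overline{A_{2,3}}$. After cancellation, each term has at most $m-1$ derivatives on one of its two arguments. Hence $u\mapsto(F_\ro,F_\ri)$ is an affine map with compact linear part, holomorphic in $t$. Finally, for $0<\eps<1/4$ we set
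\begin{equation}\label{v}
v=\cG(F_\ro+F_\ri^\eps),\qquad v_\ro=v_{|A_{1,4}},\qquad v_\ri=v(\eps\,\cdot)_{|A_{1,4}}.
\end{equation}

\begin{lem}\label{l:equiv}
Let $u\in\cH$ satisfy the first equation of \eqref{P}. A function $u_e$ as in \eqref{P} exists if and only if $w_\ro-v_\ro$ and $w_\ri-v_\ri$ vanish on the respective cuts. In that case $u_e$ is unique and $\chi_\eps u_e=\chi_\eps u^{\mathrm p}+v$.
\end{lem}

\begin{proof}
Suppose that $u_e$ exists, and let $w=u_e-u^{\mathrm p}$. Then $w$ solves $a$ in $A_{\eps,4}$. For $\varphi\in V_0(B_4)$ we have $\chi_\eps\varphi\in V_0(A_{\eps,4})$, and therefore
\[
a(\chi_\eps w,\varphi)=a(\chi_\eps w,\varphi)-a(w,\chi_\eps\varphi)=F_\ro(\varphi)+F_\ri^\eps(\varphi).
\]
Thus $\chi_\eps w=v$. This proves the conditions on the cuts, the formula, and uniqueness.

Conversely, suppose that the two conditions hold. By $(H_2)$, $w_\ro$ solves $a$ and $w_\ri$ solves $a^\eps$ in $A_{1,4}$. For $\varphi\in V_0(A_{1,4})$, formula \eqref{F} gives
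\[
a(v,\varphi)=F_\ro(\varphi)=a(\chi_\ro w_\ro,\varphi).
\]
So $v-\chi_\ro w_\ro$ solves $a$ in $A_{1,4}$ and vanishes on both spheres. By coercivity it is zero. Similarly, for $\varphi\in V_0(B_4)$ we have $\chi_\ri\varphi\in V_0(A_{1,4})$, so
\[
a^\eps(v(\eps\,\cdot),\varphi)=F_\ri(\varphi)=a^\eps(\chi_\ri w_\ri,\varphi).
\]
Hence $v(\eps\,\cdot)-\chi_\ri w_\ri$ solves $a^\eps$ in $B_4$ and vanishes on $|X|=4$. It is zero as well.

The function $v$ solves $a$ in $A_{3\eps,2}$. We have just shown that $u^{\mathrm p}+v$ agrees with $u$ on the two overlaps $A_{1,2}$ and $A_{3\eps,4\eps}$. These functions therefore patch together to give $u_e$.
\end{proof}

Let $\mathcal J(t,u)\in\cH$ be the function that equals $\chi_\ro(u^{\mathrm p}+v_\ro)$ on each outer collar, $\chi_\ri(u^{\mathrm p}(\eps\,\cdot)+v_\ri)$ on each inner collar, and zero elsewhere. By Lemma \ref{l:equiv}, problem \eqref{P} is equivalent to $\fL[t,u]=0$, where
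\begin{equation}\label{L}
\fL[t,u]=\Big(\big(b(t;u,\cdot)-g(t)\big)_{|\cH_0},\ \ u-\mathcal J(t,u)\bmod\cH_0\Big)\in\cH_0^*\times(\cH/\cH_0).
\end{equation}

\subsection{Analyticity of the operator $\fL$}

For $F\in H^m(A_{1,4})^*$, let $\Pi F$ be the finite list of the values of $F$ on the vector monomials of degree at most $2m-n$. This list is empty if $n>2m$.

\begin{prop}\label{p:L}
For each neck there are bounded linear operators $\mathcal P(t,\ell)$ and $\mathcal Q(t,\ell)$, holomorphic near the origin, such that, with $\ell=\eps\log\eps$,
\begin{equation}\label{PQ}
(v_\ro,v_\ri)=\mathcal P(t,\ell)(F_\ro,F_\ri)+\eps^{n-2m-1}\mathcal Q(t,\ell)\,\Pi F_\ri .
\end{equation}
They do not depend on $\ell$ in cases (a) and (b). If $n>2m$, then
\begin{equation}\label{P0}
\mathcal P(0,0)(F_\ro,F_\ri)=\Big(\cG F_\ro,\ (\cG F_\ro)(0)+K(0,0)F_\ri\Big),
\end{equation}
where $\cG$ is taken at $t=0$.
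\end{prop}

\begin{proof}
The restriction of $\cG F_\ro$ to $A_{1,4}$ is holomorphic in $t$. This function solves $a$ in $B_1$. By Lemma \ref{l:an}, the operator $F_\ro\mapsto(\cG F_\ro)(\eps\,\cdot)$ is holomorphic in $(t,\eps)$.

For $F'\in H^m(A_{1,4})^*$ we have
\[
F'(\cG F_\ri^\eps)=\eps^{n-2m}F_\ri\big((\cG^TF')(\eps\,\cdot)\big),
\]
and $\cG^TF'$ solves $a^T$ in $B_1$. By Lemma \ref{l:an} and reflexivity, the restriction of $\cG F_\ri^\eps$ to $A_{1,4}$ equals $\eps^{n-2m}F_\ri(\gamma(t,\eps\,\cdot))$. Here $\gamma(t,y)$ is holomorphic near the origin, with values in $V(A_{1,4})^k$. The last block, $(\cG F_\ri^\eps)(\eps\,\cdot)$, is given by \eqref{key}.

Thus, up to holomorphic operators, $(v_\ro,v_\ri)$ is a sum of terms
\[
\eps^{n-2m}(\log\eps)^i\,F_\ri\big(\gamma(t,\eps,\eps\,\cdot)\big),\qquad i\in\{0,1\},
\]
with $\gamma(t,\eps,y)$ holomorphic. The terms with $i=1$ come from $Z$ only.

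If $n>2m$, the prefactors are $\eps^{n-2m}$ and $\eps^{n-2m-1}\ell$. They are holomorphic and vanish at the origin. This gives \eqref{PQ} and \eqref{P0}.

If $n\le2m$, we split $\gamma$ into its Taylor polynomial of degree $2m-n$ in $y$ and a remainder. At $y=\eps Y$ the remainder is $\eps^{2m-n+1}$ times a holomorphic function. Its prefactors become $\eps$ and $\ell$, and we put it in $\mathcal P$. The polynomial part depends on $F_\ri$ only through $\Pi F_\ri$. Its prefactors are $\eps^{n-2m-1}\eps$ and $\eps^{n-2m-1}\ell$, and we put it in $\mathcal Q$.
\end{proof}

\subsection{Representation theorems}

\subsubsection{The general case}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $n\le2m$, we introduce for each neck a finite-dimensional unknown $\xi_e$ and the equation
\[
\eps_e^{2m-n+1}\xi_e=\Pi F_{\ri,e}.
\]
We replace the last term of \eqref{PQ} by $\mathcal Q\xi_e$. If $n>2m$, there are no new unknowns. When all $\eps_e>0$, the equation $\fL[t,u]=0$ is then equivalent to a linear system
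\begin{equation}\label{T}
\mathcal T(z)(u,\xi)=\mathcal R(z),\qquad z=z(t),
\end{equation}
where $\mathcal T$ and $\mathcal R$ are holomorphic near $z=0$.

The operator $u\mapsto(b(0;u,\cdot)_{|\cH_0},\,u\bmod\cH_0)$ is triangular with respect to $\cH=\cH_0\oplus\cH_0^\perp$. By $(H_3)$ it is Fredholm of index zero. We have added equally many scalar equations and unknowns, and the other terms of $\mathcal T(0)$ are compact by \eqref{F}. So $\mathcal T(0)$ is Fredholm of index zero.

Choose bounded operators $S_1$ from some $\C^h$, and $S_2$ into $\C^h$, such that $\mathcal T(0)+S_1S_2$ is invertible. Near $z=0$ set
\[
W(z)=(\mathcal T(z)+S_1S_2)^{-1},\qquad D(z)=\det\big(I-S_2W(z)S_1\big).
\]
Then $\mathcal T(z)$ is invertible if and only if $D(z)\ne0$, and in that case
\[
\mathcal T^{-1}=W+WS_1(I-S_2WS_1)^{-1}S_2W.
\]
By Cramer's rule, $D\,\mathcal T^{-1}\mathcal R$ is holomorphic. We let $\fU$ be its first component. If $D(z(t))=0$, the homogeneous problem has a nonzero solution, so \eqref{P} is not uniquely solvable. The last assertion of the theorem follows from Proposition \ref{p:L}.
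\end{proof}

\subsubsection{The case $n>2m$}

\begin{proof}[Proof of Theorem \ref{t:series}]
We first identify $K(0,0)$. Let $F\in H^m(B_4)^*$, and let $U_\eps\in V_0(B_{4/\eps})$ solve $a^\eps(0;U_\eps,\cdot)=F$. Since $n>2m$, Hardy's inequality along rays gives
\[
\big\||X|^{|\alpha|-m}\partial^\alpha U_\eps\big\|_{L^2}\le C\|\nabla^mU_\eps\|_{L^2},\qquad|\alpha|\le m .
\]
By \eqref{coer}, these norms are bounded as $\eps\to0$. A weak limit $U$ has finite energy, and it satisfies $a^0(0;U,\varphi)=F(\varphi)$ for test functions of bounded support. By \eqref{key}, $U=K(0,0)F$ on $B_4$.

It suffices to prove that $\mathcal T(0)$ is injective. Let $\mathcal T(0)u=0$, and suppose inductively that $u$ vanishes on the pieces of index less than $j$. We use \eqref{P0} and the converse part of the proof of Lemma \ref{l:equiv}, with zero data.

On an outer collar of $M_j$ we have $v_\ro=\cG F_\ro$. That proof gives $\cG F_\ro=\chi_\ro u$ on the collar. So $\cG F_\ro$ continues $u$ as a solution across the ball.

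For an inner collar of $M_j$, the outer collar of the same neck lies in an earlier piece. Hence $F_\ro=0$, and $v_\ri$ is the restriction of the function $U$ associated above with $F_\ri$. The same proof gives $U=\chi_\ri u$ on $B_4$. So $U$ continues $u$ as a solution of finite energy on the unbounded end.

Thus $u_{|M_j}$ extends to a solution of the homogeneous limit problem, and it is zero. Hence $\mathcal T(0)$ is invertible, and we take $\fU=\mathcal T^{-1}\mathcal R$.
\end{proof}

\begin{rmk}
Lemma \ref{l:equiv} uses the equation only in the collars. If $n>2m$, one may therefore add to $b(t;u,\cdot)$ an analytic nonlinear term that vanishes on test functions supported in the collars, such as a nonlinear boundary condition on a hole. The map $\fL$ is still holomorphic in $(z,u)$. By the implicit function theorem, each zero at $z=0$ with invertible linearization continues to a family of solutions that is a convergent series in $z(t)$.
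\end{rmk}

\subsubsection{Energy integral}

With homogeneous essential conditions, the energy of the solution equals the right-hand side applied to the solution. By a partition of unity, this is a sum of analytic linear functionals of $u_t$ and of the terms $f_e(t;\chi_{\eps_e}u_e)$, each multiplied by the $(n-2m)$-th power of the relevant scale. The terms of the first kind are covered by \eqref{rep}. For the others we have the following result.

\begin{prop}\label{p:energy}
Let $f'$ be a linear form on the neck $e$, of type \eqref{form} and with coefficients as in $(H_1)$. Then $f'(t;\chi_{\eps_e}u_e)$ is a quotient of convergent power series in $z(t)$. Under the assumptions of Theorem \ref{t:series} it is a convergent power series in $z(t)$.
\end{prop}

\begin{proof}
Let $u'=\cG^Tf'$. We have $\chi_\eps=\chi_\ro-\chi_\ro(\cdot/\eps)$. By Lemma \ref{l:equiv} and \eqref{scal},
\[
f'(\chi_\eps u_e)=f'(\chi_\ro u^{\mathrm p})+F_\ro(u')+\eps^{n-2m}\Big(F_\ri\big(u'(\eps\,\cdot)\big)-(f')^\eps\big(\chi_\ro\,u^{\mathrm p}(\eps\,\cdot)\big)\Big).
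\]
By Lemma \ref{l:an}, $u'(\eps\,\cdot)$ and $u^{\mathrm p}(\eps\,\cdot)$ are holomorphic in $(t,\eps)$. The functionals $F_\ro$ and $F_\ri$ are holomorphic affine functions of $u_t$. The result follows from \eqref{rep}.
\end{proof}

\section{Behavior of solutions and eigenvalues with one small parameter}\label{s:one}

We write $L=\log\eps$. A function holomorphic in $(\eps,\eps L)$ near the origin has the form $\sum_j\eps^jP_j(L)$. Here $P_j$ is a polynomial of degree at most $j$, whose coefficients are bounded by $C^{j+1}$.

\subsection{The solution}

\begin{proof}[Proof of Theorem \ref{t:one}]
By unique solvability, $D$ is not identically zero. Write $D=\sum_{j\ge j_0}\eps^jP_j(L)$ with $P_{j_0}\ne0$. For large $|L|$ we have $|P_{j_0}(L)|\ge c>0$.

Fix such an $L$, and regard $\eps$ as an independent complex variable. If $c'$ is small, then on the disk $|\eps|\le c'|L|^{-j_0-1}$
\[
\Big|\sum_{j>j_0}\eps^{j-j_0}P_j(L)\Big|\le C|\eps||L|^{j_0+1}\le c/2 .
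\]
So $\eps^{j_0}\fU/D$ is holomorphic on this disk, with a bound independent of $L$. By formal division, its Taylor coefficients are polynomials in $L$ with values in $\cH$, divided by powers of $P_{j_0}(L)$. The Cauchy estimates give the bound in \eqref{one}. Since $\eps|\log\eps|^{j_0+1}\to0$, the series converges to $u_\eps$ for small $\eps>0$.
\end{proof}

\subsection{The eigenvalues}

We use the Abhyankar--Jung theorem in the following form (see \cite{PR}). If the discriminant of a monic polynomial over $\C\{p,w\}$ is a monomial times a unit, then all its roots belong to $\C\{p^{1/q},w^{1/q}\}$ for some integer $q$.

\begin{proof}[Proof of Theorem \ref{t:eig}]
The eigenvalues near $\lambda_0$ are the zeros of
\[
D=\sum_{0\le i\le j}d_{ij}(\lambda)\,\eps^jL^i .
\]
This function is not identically zero, because the eigenvalues are isolated. Let $j_0$ be the least $j$ that occurs, and let $i_0$ be the largest $i$ with $d_{ij_0}\not\equiv0$. Set $p=1/|L|$ and $s=\eps|L|^{j_0+1}$. Then
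\[
\frac{\eps^jL^i}{\eps^{j_0}L^{i_0}}=\pm\,s^{\,j-j_0}\,p^{\,(j_0+1)(j-j_0)-i+i_0}.
\]
The exponent of $p$ is nonnegative for each term that occurs. Indeed, $i\le i_0$ if $j=j_0$, and $i\le j\le(j_0+1)(j-j_0)$ if $j>j_0$. Therefore $D=\eps^{j_0}L^{i_0}\widetilde D(p,s,\lambda)$, where $\widetilde D$ is holomorphic near $(0,0,\lambda_0)$ and $\widetilde D(0,0,\cdot)=d_{i_0j_0}\not\equiv0$.

By the Weierstrass preparation theorem, the zeros of $\widetilde D$ in a small disk around $\lambda_0$ are the roots of a monic polynomial over $\C\{p,s\}$. We remove its repeated factors. Its discriminant is then nonzero, and we write it as $s^h\Delta(p,s)$, where $\Delta(p,0)$ is $p^{h'}$ times a unit. After the substitution $s=p^{h'}w$, the discriminant is a monomial in $(p,w)$ times a unit. Since $w=\eps|L|^{j_0+1+h'}$, the Abhyankar--Jung theorem gives the stated form.

Along our curve, $w$ tends to zero faster than every power of $p$. A nonzero element of $\C\{p^{1/q},w^{1/q}\}$ is therefore asymptotic to one of its monomials, and it has no zeros for small $\eps$. This applies to the difference of two branches. It also applies to the derivative of a branch, because
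\[
\eps\,\frac{d}{d\eps}=p^2\partial_p+(1-\mu p)\,w\,\partial_w
\]
preserves this ring.
\end{proof}

\section{Behavior for arbitrary configurations of holes}\label{s:conf}

The parameters used below are of the kind introduced by Fulton and MacPherson \cite{FM} to compactify configuration spaces.

\begin{proof}[Proof of Theorem \ref{t:conf}]
We fix a finite analytic atlas of $\overline\Omega$ whose charts flatten $\partial\Omega$. The proof has three steps.

\medskip\noindent\emph{First step: the tree of scales of a sequence.}
Take a sequence in $\cC$. We omit its index and pass to subsequences freely. We construct a rooted tree in which each vertex $v$ has a set of holes, a center $c_v$ and a scale $\sigma_v$. The root has all the holes, center $0$ and scale $1$.

Given $v$, we may assume that $(p_j-c_v)/\sigma_v$ and $r_j/\sigma_v$ converge for each of its holes. The holes for which the second limit is positive \emph{stay at} $v$. The others are grouped according to the first limit,  and each group is a child $w$ of $v$. For a child of the root we choose a chart around its limit point, and from then on we read the positions of its holes in that chart. We call $w$ a boundary vertex if its limit point lies on the rescaled boundary, and an interior vertex otherwise.

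Select one hole of $w$. Let $c_w$ be the center of that hole if $w$ is interior, and its orthogonal projection on the flattened boundary otherwise. Set
\[
\sigma_w=C_0\max_j\big(r_j+|p_j-c_w|\big),
\]
the maximum being taken over the holes of $w$. The constant $C_0$ depends only on the atlas, and is so large that the doubled balls of these holes lie within distance $\sigma_w/2$ of $c_w$. Then $\sigma_w/\sigma_v\to0$.

Suppose that no hole stays at $w$. Then either its holes have at least two limit points, or $w$ is a boundary vertex whose only child is interior. Hence the number of holes decreases at least at every second step along a branch. The construction ends, and only finitely many trees can occur.

\medskip\noindent\emph{Second step: the problem near the limit.}
For each child $w$ of a vertex $v$, and each hole $j$ that stays at $v$, consider
\[
\eps_w=\frac{\sigma_w}{\sigma_v},\qquad \xi_w=\frac{c_w-c_v}{\sigma_v},\qquad \xi_j=\frac{p_j-c_v}{\sigma_v},\qquad \rho_j=\frac{r_j}{\sigma_v}.
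\]
We now regard these as independent parameters, with $\xi_w$ restricted to the boundary hyperplane for a boundary vertex. Let $\tau$ be the deviation of $(\xi,\rho)$ from its limit. The configuration $(p,r)$ is an analytic function $\pi$ of $t=(\eps,\tau)$, and our sequence corresponds to $t\to0$.

The piece of $v$ is obtained from $\Omega$ if $v$ is the root, and otherwise from $B_4$ in the coordinate $X=(x-c_v)/\sigma_v$. We remove a ball of small fixed radius $\varrho$ around the limit point of each child. In the coordinate $X$, a hole that stays at $v$ is the image of $K_j$ under an embedding of the ball of radius $3/2$. This embedding is analytic in $t$. At $t=0$ it is affine. By the definition of $\cC$, the limit images are disjoint from each other, from the boundary, and from the limit points of the children.

Using cutoff functions, we can therefore construct a diffeomorphism that is analytic in $t$, is the identity at $t=0$, preserves the boundary, and has two further properties. It carries the limit holes, with a neighborhood, onto the actual ones. Near the limit point of each child $w$, it is the translation that takes this point to $\xi_w$.

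We pull back the problem by this diffeomorphism and divide it by a constant multiple of $\sigma_v^{n-2m}$. The piece and its space $\cH_v$ are now fixed, and the coefficients are analytic in $t$. The neck of $w$ has the coordinate $(X-\xi_w)/\varrho$ and the ratio $\eps_w/\varrho$. The factor $\varrho$ only causes a linear change of $z(t)$.

At $t=0$, the form on the root piece is $a$. On the other pieces it is the principal part of $a$, frozen at a point of $\overline\Omega$. These forms are coercive, by assumption and by \eqref{coer}, so $(H_1)$--$(H_3)$ hold. If $n>2m$, the homogeneous limit problems have only the zero solution. This follows from coercivity, since cutoffs approximate functions of finite energy on the unbounded ends. Theorems \ref{t:main} and \ref{t:series} and Proposition \ref{p:energy} now give (ii) on a small closed box around $t=0$.

\medskip\noindent\emph{Third step: finitely many boxes suffice.}
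Fix a tree and a choice of charts. The limits $(0,\xi,\rho)$ that arise from sequences form a subset of a Euclidean space. Each is the center of a box as in the second step, and the interiors of countably many of these boxes cover the subset. Doing this for every tree and every choice of charts, we obtain a countable list of boxes.

By the first step, every sequence in $\cC$ has a subsequence that lies in the image of one box of the list, with all $\eps_w>0$. If no finite part of the list covered $\cC$, we could choose a sequence whose $i$-th term is outside the first $i$ images. This is a contradiction, and (i) follows.

Finally, on each box both $\pi$ and $E\circ\pi$ are built from restricted analytic functions, the logarithm and division. Hence the graph of $E$ is definable in $\R_{\mathrm{an},\exp}$.
\end{proof}

\section{Conclusions}\label{s:concl}

For strongly elliptic systems with analytic coefficients, the expansions generated by small defects at regular points converge. The only transcendental variables needed are the $\eps_e\log\eps_e$. Each logarithm comes from the terms of degree zero in the Hadamard variation of a Green operator. The shape and nature of the defects enter only through a Fredholm condition.

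The hypotheses mark the limits of what we have proved. The equation must be linear in the necks and coercive in the sense of $(H_1)$. This excludes the Stokes system in velocity and pressure form, although it includes the planar stream function formulation. We do not treat conical points, where the exponents are no longer integers and small denominators can appear \cite{CDDM24}. Nor do we treat holes whose distance from the boundary, or from each other, is much smaller than their size.

\appendix
\section{An analytic extension result}

We prove Lemma \ref{l:an} by the method of complex translations (see, {\it e.g.}, \cite{An}) and the Cauchy--Kovalevskaya theorem.

\begin{proof}[Proof of Lemma \ref{l:an}]
Let $\eta$ be smooth, supported in $\{|x|<\rho\}$, and equal to $1$ for $|x|\le\rho/2$. Let $w$ be a small real vector, with $w_n=0$ if $\X=\R^n_+$. The map $\Psi_w(x)=x+\eta(x)w$ is a diffeomorphism of $B_\rho$ that preserves $V(B_\rho)$ and $V_0(B_\rho)$.

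The pullbacks of $a(\zeta)$ and $f(\zeta)$ by $\Psi_w$ extend holomorphically to complex $(\zeta,w)$ near $0$, and the pulled back form remains uniformly coercive. Let $U_w\in u+V_0(B_\rho)$ solve the pulled back equation. Then $U_w$ is holomorphic in $w$ for $|w|<c_1$, with $\|U_w\|_{H^m}\le C(\|u\|_{H^m}+1)$. The constants do not depend on $\zeta$ or $u$. For real $w$, uniqueness gives $U_w=u\circ\Psi_w$.

On $B_{\rho/2}$, the function $U_w$ solves a strongly elliptic system with the coefficients $A^{\alpha\beta}(\zeta,x+w)$. Fix a point $x_0$ of the open set $B_{\rho/2}$. By interior estimates, each function $w\mapsto\partial^\beta U_w(x_0)$ is holomorphic for $|w|<c_1$. It is bounded by $C_{\beta,x_0}(\|u\|_{H^m}+1)$, and for real $w$ it equals $\partial^\beta u(x_0+w)$.

If $\X=\R^n$, we take $x_0=0$ and obtain the extension. Applied at other points, this case also shows that $u$ is analytic in the open set $B_\rho$.

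If $\X=\R^n_+$, we take $x_0=(0,\dots,0,s)$ with $s>0$ small. The Cauchy data of $u$ on $\{x_n=s\}$ are then holomorphic on a complex ball whose radius $c_1$ does not depend on $s$. The hyperplane is noncharacteristic, by strong ellipticity. The linear Cauchy--Kovalevskaya theorem gives a holomorphic solution on $x_0+P_{c_2}$, bounded by a constant times the bounds on the data. The radius $c_2$ depends only on the coefficients and on $c_1$. This solution agrees with $u$ near $x_0$, and hence at all points of $\R^n_+$ in that polydisk. We choose $s=c_2/2$, so that the polydisk contains $P_{c_2/2}$.

If $f=0$, the bound $C\|u\|_{H^m}$ follows by linearity. Finally, let $u$ depend holomorphically on parameters. The extensions are locally uniformly bounded, and they depend holomorphically on the parameters at points of $B_c$. Since $B_c$ is a set of uniqueness in $P_c$, the theorems of Montel and Morera show that they are jointly holomorphic.
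\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ALM} Abatangelo, L., L\'ena, C., Musolino, P., 2022. Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains. J. Funct. Anal. 283, 109718. Corrigendum: arXiv:2606.03996.

\bibitem{An} Angenent, S.~B., 1990. Nonlinear analytic semiflows. Proc. Roy. Soc. Edinburgh Sect. A 115, 91--107.

\bibitem{BDDM} Bonnaillie-No\"el, V., Dalla Riva, M., Dambrine, M., Musolino, P., 2018. A Dirichlet problem for the Laplace operator in a domain with a small hole close to the boundary. J. Math. Pures Appl. 116, 211--267. arXiv:1612.05115.

\bibitem{BdM} Boutet de Monvel, L., 1969. Op\'erateurs pseudo-diff\'erentiels analytiques et probl\`emes aux limites elliptiques. Ann. Inst. Fourier 19 (2), 169--268.

\bibitem{BGM} Brydges, D.~C., Guadagni, G., Mitter, P.~K., 2004. Finite range decomposition of Gaussian processes. J. Stat. Phys. 115, 415--449.

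\bibitem{CLNSV} Carillo, L., Leli\`evre, T., Normand, T., Stoltz, G., Vaes, U., 2026. The narrow escape problem in arbitrary dimension. arXiv:2608.02212.

\bibitem{CDDM24} Costabel, M., Dalla Riva, M., Dauge, M., Musolino, P., 2024. Dirichlet problem on perturbed conical domains via converging generalized power series. arXiv:2408.02387.

\bibitem{DLM} Dalla Riva, M., Lanza de Cristoforis, M., Musolino, P., 2021. Singularly perturbed boundary value problems: a functional analytic approach. Springer, Cham.

\bibitem{DM17} Dalla Riva, M., Musolino, P., 2017. The Dirichlet problem in a planar domain with two moderately close holes. J. Differential Equations 263, 2567--2605.

\bibitem{DMM} van den Dries, L., Macintyre, A., Marker, D., 1994. The elementary theory of restricted analytic fields with exponentiation. Ann. of Math. 140, 183--205.

\bibitem{FM} Fulton, W., MacPherson, R., 1994. A compactification of configuration spaces. Ann. of Math. 139, 183--225.

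\bibitem{Il} Il'in, A.~M., 1992. Matching of asymptotic expansions of solutions of boundary value problems. American Mathematical Society, Providence.

\bibitem{Jo} John, F., 1950. The fundamental solution of linear elliptic differential equations with analytic coefficients. Comm. Pure Appl. Math. 3, 273--304.

\bibitem{La02} Lanza de Cristoforis, M., 2002. Asymptotic behaviour of the conformal representation of a Jordan domain with a small hole in Schauder spaces. Comput. Methods Funct. Theory 2, 1--27.

\bibitem{La12} Lanza de Cristoforis, M., 2012. Simple Neumann eigenvalues for the Laplace operator in a domain with a small hole. A functional analytic approach. Rev. Mat. Complut. 25, 369--412.

\bibitem{MNP} Maz'ya, V., Nazarov, S., Plamenevskij, B., 2000. Asymptotic theory of elliptic boundary value problems in singularly perturbed domains, Vols. I and II. Birkh\"auser, Basel.

\bibitem{MN} Morrey, C.~B., Nirenberg, L., 1957. On the analyticity of the solutions of linear elliptic systems of partial differential equations. Comm. Pure Appl. Math. 10, 271--290.

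\bibitem{PR} Parusi\'nski, A., Rond, G., 2012. The Abhyankar--Jung theorem. J. Algebra 365, 29--41.

\bibitem{SZ} Sj\"ostrand, J., Zworski, M., 1991. Complex scaling and the distribution of scattering poles. J. Amer. Math. Soc. 4, 729--769.

\end{thebibliography}

\end{document}
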